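\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Unitary R-matrices of BMW type]{Classification of unitary R-matrices of Birman--Murakami--Wenzl type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension and up to equivalence of the associated braid group representations, the unitary solutions of the Yang--Baxter equation that have three eigenvalues and satisfy the Birman--Murakami--Wenzl relations. Up to a phase, there is a family of monomial solutions and there are three further spectra. One of these occurs exactly in the dimensions divisible by $3$, and the other two exactly in the dimensions divisible by~$5$. We assume neither that the parameters are roots of unity nor that the character is a Markov trace.
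\end{abstract}

\maketitle

\section{Introduction}

A unitary solution $R\in\End(V\otimes V)$ of the Yang--Baxter equation makes every tensor power $V^{\otimes n}$ a representation of the braid group $B_n$. The problem of describing all such solutions, two of them being identified when they give equivalent representations for all $n$, has been studied by Lechner, Pennig and Wood~\cite{LPW}, Conti and Lechner~\cite{CL}, and Lechner~\cite{L}. It contains the question of Rowell and Wang~\cite{RW} of which braid group representations arising in topological quantum computation can be localized, that is, realized on tensor powers of a single space. See also~\cite{GR14,GR26}.

In this generality the problem is open, and it is natural to approach it by prescribing the number of eigenvalues. Solutions with two opposite eigenvalues were classified in~\cite{LPW}. The other solutions with two eigenvalues give representations of Hecke algebras. They were classified in~\cite{L}, apart from an existence question for one family, a member of which was then found by Galindo and Rowell~\cite{GR26}. With three eigenvalues the corresponding quotient of $\C B_n$ is infinite dimensional for $n\ge6$. Here the role of the Hecke algebras is taken over by the Birman--Murakami--Wenzl (BMW) algebras~\cite{BW,M}, which underlie the Kauffman polynomial and the orthogonal and symplectic quantum groups.

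On the categorical side, Galindo~\cite{G} has recently proved the localization conjecture of~\cite{RW}, which says when the braid group representations defined by a simple object of a braided fusion category can be localized in some dimension. This criterion does not list the dimensions that occur. It also leaves out parameters that are not roots of unity and characters that are not Markov traces, and both do appear for the BMW algebras.

In this paper we solve the classification problem for the BMW algebras completely. After multiplication by a phase, every solution has one of the spectra
$$
\{1,-1,c\},\qquad \{1,e^{\pm2\pi i/3}\},\qquad \{1,e^{\pm2\pi i/5}\},\qquad\{1,e^{\pm4\pi i/5}\}.
$$
In the first case the classes correspond to the partitions of $\dim V$ into two parts. In the other cases there is one class if $\dim V$ is divisible by $3$, $5$ and $5$, respectively, and none otherwise. See Theorem~\ref{thm:main} and Corollary~\ref{cor:param} for the precise statements. We make no claim about solutions with three eigenvalues that do not satisfy the BMW relations.

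\smallskip

The argument has three steps:
\begin{enumerate}
\item[--] description of the solutions whose character is not a Markov trace;
\item[--] determination of the possible spectra of the remaining solutions;
\item[--] realization of each spectrum in the smallest dimension allowed by its multiplicities.
\end{enumerate}

The first step relies on properties of partial traces found in~\cite{CL}. In the second we play positivity of the trace against rationality of its weights, as is done for the Hecke algebras in~\cite{RW,L}. Positivity of the Markov traces on the BMW algebras was studied by Wenzl~\cite{W}. We need only a small part of that analysis, and we derive it directly from the symmetrizers.

For the last step we use the Gaussian representations of Goldschmidt and Jones~\cite{GJ}, which were localized in~\cite{GR14}. Their relation to the Kauffman polynomial at the prime $5$ is due to Jones~\cite{J}. At the prime $3$ we meet the tensor square of a Gaussian representation, an instance of the connection between the Kauffman polynomial and the square of the Jones polynomial studied in~\cite{LR}. The obvious localization of this square has dimension $9$, but dimension $3$ turns out to be enough.

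\bigskip

\section{Preliminaries}

\subsection{Unitary R-matrices}

Let $V$ be a Hilbert space of finite dimension $d$. For $X\in\End(V\otimes V)$ we write $X_i$ for $X$ acting on the factors $i$ and $i+1$ of $V^{\otimes n}$. We embed $\End(V^{\otimes n})$ into $\End(V^{\otimes(n+1)})$ by $Y\mapsto Y\otimes1$, and denote the normalized trace on each of these algebras by $\tau$.

A \emph{unitary R-matrix of dimension $d$} is a unitary $R\in\End(V\otimes V)$ such that $R_1R_2R_1=R_2R_1R_2$. It defines representations $\rho_R$ of the groups $B_n$ on $V^{\otimes n}$, and $\tau\circ\rho_R$ is called the \emph{character} of $R$. Two R-matrices are \emph{equivalent} if their representations are equivalent for every $n$. As these representations are unitary and finite dimensional, this happens exactly when the dimensions and the characters coincide.

We denote by $\C[R]$ the $*$-algebra of polynomials in $R$. The braid relation gives
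\begin{equation}\label{eq:shift}
X_2=R_1R_2X_1R_2^{-1}R_1^{-1}=R_1^{-1}R_2^{-1}X_1R_2R_1\qquad(X\in\C[R]).
\end{equation}
The $k$-fold \emph{amplification} of $R$ is the R-matrix $R\otimes 1$ on $(V\otimes\C^k)^{\otimes2}\cong V^{\otimes2}\otimes(\C^k)^{\otimes 2}$. It has dimension $kd$ and the same character as $R$.

\subsection{Partial traces}

The following facts are essentially due to Conti and Lechner~\cite{CL}. We include a short proof in the form we need.

\begin{lemma}\label{lem:partial}
For $X\in\C[R]$ the partial traces $(\iota\otimes\tau)(X)$ and $(\tau\otimes\iota)(X)$ coincide. Their common value $h=\phi(X)$ satisfies
\begin{equation}\label{eq:exchange}
R(h\otimes1)=(1\otimes h)R,\qquad R(1\otimes h)=(h\otimes1)R.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=(\iota\otimes\tau)(X)$ and $Y=(\iota\otimes\iota\otimes\tau)(R_2X_1R_2^*)$. By~\eqref{eq:shift} we have $1\otimes h=RYR^*$, so $Y$ and $h\otimes1$ have the same Hilbert--Schmidt norm. Since $(\iota\otimes\tau)(Y)=h$, the operator $h\otimes1$ is the orthogonal projection of $Y$ onto $\End(V)\otimes1$. Hence $Y=h\otimes1$, which is the first identity in~\eqref{eq:exchange}. The second follows by replacing $R$ with $R^*$. Conjugating $R$ by the flip, we see that $h'=(\tau\otimes\iota)(X)$ satisfies~\eqref{eq:exchange} as well.

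It follows that $y=(h-h')^*$ satisfies~\eqref{eq:exchange}. As $X$ commutes with $R$, we get
$$
\tau(hy)=\tau(X(y\otimes1))=\tau(X(1\otimes y))=\tau(h'y),
$$
and therefore $h=h'$.
\end{proof}

We say that $R$ has the \emph{Markov property} if $\phi(X)$ is a scalar for every $X\in\C[R]$. In this case
\begin{equation}\label{eq:markov}
\tau(YX_n)=\tau(Y)\tau(X)\qquad(Y\in\End(V^{\otimes n}),\ X\in\C[R]).
\end{equation}

\subsection{Birman--Murakami--Wenzl algebras}\label{sec:bmw}

Let $q,r\in\C^\times$ with $q^2\ne1$. The algebra $C_n(r,q)$ is the quotient of the group algebra of $B_n$, with standard generators $g_i$, by the relations
$$
(g_i-r^{-1})(g_i-q)(g_i+q^{-1})=0,\qquad e_ig_j^{\pm1}e_i=r^{\pm1}e_i\quad(|i-j|=1),
$$
where $e_i$ is defined by $g_i-g_i^{-1}=(q-q^{-1})(1-e_i)$. We use two known properties of these algebras.

First, $C_{n+1}(r,q)$ is spanned by the elements $x\chi y$ with $x,y\in C_n(r,q)$ and $\chi\in\{1,g_n,e_n\}$, see~\cite{BW,W}. Second, the Baxterized elements
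\begin{equation}\label{eq:baxter}
g_i(x)=g_i+\frac{q-q^{-1}}{x-1}+\frac{q-q^{-1}}{1-rq^{-1}x}\,e_i
\end{equation}
satisfy the identity of rational functions
\begin{equation}\label{eq:ybe}
g_i(x)g_{i+1}(xy)g_i(y)=g_{i+1}(y)g_i(xy)g_{i+1}(x),
\end{equation}
see~\cite{J,CGX,IMO}. The algebra does not change when $q$ is replaced by $-q^{-1}$, and in the literature~\eqref{eq:baxter} is often written after this substitution.

Suppose that a unitary R-matrix with three eigenvalues has a scalar multiple that defines representations of the algebras $C_n(r,q)$. Then $e_1$ acts as a nonzero multiple of a spectral projection, and we can rescale the R-matrix so that the corresponding eigenvalue is $1$. This leads to the following definition. A \emph{normalized R-matrix of BMW type} is a unitary R-matrix $R$ with exactly three eigenvalues $1,b,c$ such that the projection $P$ onto its fixed vectors satisfies
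\begin{equation}\label{eq:def}
P_1R_2P_1=\kappa P_1\quad\text{for some }\kappa\in\C.
\end{equation}
This is formally weaker than the BMW relations, as $\kappa$ is not prescribed, but we will see that it implies them.

We denote the other two spectral projections by $P^b$ and $P^c$. Since $\C[R]$ is spanned by $1$, $R$ and $R^*$, there is a state $\omega$ on $\C[R]$ such that
\begin{equation}\label{eq:omega}
P_1X_2P_1=\omega(X)P_1,\qquad P_2X_1P_2=\omega(X)P_2\qquad(X\in\C[R]).
\end{equation}
The second identity is obtained from the first by conjugating by $R_1R_2R_1$.

\subsection{Monomial and Gaussian solutions}\label{sec:examples}

Let $V=V_+\oplus V_-$ with $\dim V_+=m\ge1$ and $\dim V_-=n\ge1$, and let $c\in\T\setminus\{\pm1\}$. Define $D_{m,n}(c)$ to be the scalar $c$ on $V_\pm\otimes V_\pm$ and the flip on $V_\pm\otimes V_\mp$. This is a unitary R-matrix, a sum of two scalar ones in the sense of~\cite{LPW,CL}, and its spectrum is $\{1,-1,c\}$.

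For $R=D_{m,n}(c)$ the range of $P_1$ in $V^{\otimes3}$ is spanned by the vectors $\xi=\eta+R_1\eta$ with $\eta\in V_\mp\otimes V_\pm\otimes V_\pm$. We have $R_2\xi=c\eta+R_2R_1\eta$, and $P_1$ kills the last term. Thus $P_1R_2\xi=\frac c2\xi$, so $D_{m,n}(c)$ is of BMW type, with $\kappa=c/2$. The partial trace of $R^k$ is equal on $V_+$ to $mc^k/(m+n)$ for odd $k$ and to $(mc^k+n)/(m+n)$ for even $k$, and similarly on $V_-$. Hence $D_{m,m}(c)$ has the Markov property.

\smallskip

Next, let $p$ be an odd prime and $\zeta$ a primitive $p$th root of unity. For a unitary $U$ with $U^p=1$, let $G(U)$ be the operator equal to $\zeta^{y^2}$ on the $\zeta^{2y}$-eigenspace of $U$, $y\in\F_p$. Equivalently,
\begin{equation}\label{eq:gauss}
G(U)=\gamma\sum_{k\in\F_p}\zeta^{-k^2}U^k,\qquad\text{where}\quad \gamma=\frac1p\sum_{y\in\F_p}\zeta^{y^2},\quad|\gamma|^2=\frac1p.
\end{equation}
The next lemma goes back to~\cite{GJ,J}.

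\begin{lemma}\label{lem:gauss}
Let $U$ and $W$ be unitaries such that $U^p=W^p=1$ and $UW=\zeta^{\pm2}WU$. Then $G(U)G(W)G(U)=G(W)G(U)G(W)$, and the projection onto the fixed vectors of $U$ is minimal in $C^*(U,W)\cong M_p(\C)$.
\end{lemma}

\begin{proof}
Since $G(W^{-1})=G(W)$, we may assume that $UW=\zeta^2WU$. We can then identify $C^*(U,W)$ with $\End(\ell^2(\F_p))$ so that $U\delta_y=\zeta^{2y}\delta_y$ and $W\delta_y=\delta_{y+1}$, which proves the second claim. The matrix entries of $G(W)$ are $\gamma\zeta^{-(x-y)^2}$. Hence those of $G(U)G(W)G(U)$ are $\gamma\zeta^{2xy}$, and those of $G(W)G(U)G(W)$ are
$$
\gamma^2\sum_k\zeta^{-(k-x-y)^2+2xy}=\gamma\zeta^{2xy}.\qedhere
$$
\end{proof}

Take unitaries $\mathsf X,\mathsf Z$ on $V=\C^p$ with $\mathsf X^p=\mathsf Z^p=1$ and $\mathsf{ZX}=\zeta^2\mathsf{XZ}$, and put $A=\mathsf X\otimes\mathsf Z$ and $B=\mathsf Z\otimes\mathsf X$. Then
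$$
A_1A_2=\zeta^2A_2A_1,\qquad B_1B_2=\zeta^{-2}B_2B_1,\qquad A_iB_j=B_jA_i\quad(i,j=1,2).
$$
By Lemma~\ref{lem:gauss}, both $G(A)$ and $G(A)G(B)$ are unitary R-matrices of dimension~$p$. All joint eigenspaces of $A$ and $B$ are one-dimensional, since $\Tr(A^jB^k)=0$ unless $j=k=0$ in $\F_p$. We put
$$
\Gamma(\zeta)=G(A)G(B)\ \ \text{for }p=3,\qquad \Gamma(\zeta)=G(A)\ \ \text{for }p=5.
$$
The forms $y_1^2+y_2^2$ on $\F_3^2$ and $y^2$ on $\F_5$ take the values $0,\pm1$ and vanish only at the origin. Therefore $\Gamma(\zeta)$ has spectrum $\{1,\zeta,\bar\zeta\}$. By the same lemma, $P_1$ is a minimal projection in $C^*(A_1,A_2)\otimes C^*(B_1,B_2)$ for $p=3$, and in $C^*(A_1,A_2)$ for $p=5$. These algebras contain $\Gamma(\zeta)_2$, so $\Gamma(\zeta)$ and its amplifications are normalized R-matrices of BMW type.

\bigskip

\section{Reduction to Markov traces}

An R-matrix without a pair of opposite eigenvalues automatically has the Markov property~\cite{L}. For R-matrices of BMW type we can list all the exceptions.

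\begin{theorem}\label{thm:nonmarkov}
A normalized R-matrix of BMW type that does not have the Markov property is equivalent to $D_{m,n}(c)$ for some $m,n\ge1$ and $c\in\T\setminus\{\pm1\}$.
\end{theorem}

The proof requires the following observation.

\begin{lemma}\label{lem:full}
If $R$ is a normalized R-matrix of BMW type, then $P(V\otimes v)\ne0$ for every nonzero $v\in V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:partial} we have $\omega(P)\tau(P)=\tau(P_1P_2)=\tau(\phi(P)^2)>0$, so $\omega(P)>0$. If $P(V\otimes v)=0$, then $P_2$ vanishes on the $P_1$-invariant subspace $V\otimes V\otimes v$. Hence so does $\omega(P)P_1=P_1P_2P_1$, which forces $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmarkov}]
Choose a selfadjoint $X\in\C[R]$ such that $h=\phi(X)$ is not a scalar, and let $V_\alpha$ be the eigenspace of $h$ with eigenvalue $\alpha$. By~\eqref{eq:exchange}, $R$ maps $V_\alpha\otimes V_\beta$ onto $V_\beta\otimes V_\alpha$. For $\alpha\ne\beta$, the spectrum of $R$ on
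$$
V_{\alpha\beta}=(V_\alpha\otimes V_\beta)\oplus(V_\beta\otimes V_\alpha)
$$
is therefore symmetric about the origin.

Tracing out the third factor in~\eqref{eq:omega} gives $P(1\otimes h)P=\omega(X)P$. As $RP=P=PR$, the same holds with $h\otimes1$ in place of $1\otimes h$. The operator $h\otimes1+1\otimes h$ commutes with $R$, so
\begin{equation}\label{eq:sum}
(h\otimes1+1\otimes h)P=2\omega(X)P.
\end{equation}
Take an eigenvalue $\alpha\ne\omega(X)$ of $h$. By Lemma~\ref{lem:full} and~\eqref{eq:sum}, $P$ is nonzero on $V_{\alpha\beta}$ for $\beta=2\omega(X)-\alpha\ne\alpha$. Hence $-1$ is an eigenvalue of $R$, and we may write the spectrum as $\{1,-1,c\}$.

The only opposite eigenvalues are now $\pm1$. Thus the spectrum of $R$ on $V_{\alpha\beta}$ is $\{\pm1\}$ for all $\alpha\ne\beta$, and by~\eqref{eq:sum} any two distinct eigenvalues of $h$ add up to $2\omega(X)$. It follows that $h$ has exactly two eigenspaces, which we denote by $V_+$ and $V_-$. The projection $P^c$ vanishes on $V_\pm\otimes V_\mp$, and $R^2=1$ there.

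Let $\eta\in V_\mp\otimes V_\pm\otimes V_\pm$ be a unit vector. Then $\xi=(\eta+R_1\eta)/\sqrt2$ is a unit vector in the range of $P_1$, and $P^c_2R_1\eta=0$. Therefore
$$
2\omega(P^c)=2\langle P^c_2\xi,\xi\rangle=\langle P^c_2\eta,\eta\rangle.
$$
So $P^c$ acts on $V_+\otimes V_+$ and $V_-\otimes V_-$ by the same scalar. This scalar is $1$, because $P^c\ne0$. In other words, $R=c$ on $V_\pm\otimes V_\pm$.

It remains to check that the character of $R$ depends only on $c$, $m=\dim V_+$ and $n=\dim V_-$. Put $R'=P^c+R(1-P^c)$, and for $\epsilon\in\{\pm\}^k$ put $V_\epsilon=V_{\epsilon_1}\otimes\dots\otimes V_{\epsilon_k}$. Given a braid word $\sigma$, color its strands by $\epsilon$, and let $\nu(\sigma,\epsilon)$ be the signed number of crossings between strands of the same color. On $V_\epsilon$, the word $\sigma$ evaluated at $R$ is $c^{\nu(\sigma,\epsilon)}$ times the same word evaluated at $R'$.

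The number $\nu$ respects the braid relations, so $R'$ is an R-matrix. It is involutive, hence it defines a representation of the symmetric group on $V^{\otimes k}$. The stabilizer of $\epsilon$ acts trivially on $V_\epsilon$. Indeed, this is clear when all the pluses precede all the minuses, and the general case follows by conjugation. Consequently
$$
\Tr\rho_R(\sigma)=\sum_{\epsilon:\ \sigma\epsilon=\epsilon}c^{\nu(\sigma,\epsilon)}\dim V_\epsilon.
$$
The same computation applies to $D_{m,n}(c)$, so the two R-matrices are equivalent.
\end{proof}

\bigskip

\section{Spectra of solutions with the Markov property}

Throughout this section $R$ is a normalized R-matrix of BMW type with spectrum $\{1,b,c\}$ that has the Markov property. Taking traces in~\eqref{eq:omega} and using~\eqref{eq:markov}, we see that $\omega=\tau$. We put
$$
t=\frac{b+c}{(1-b)(1-c)}.
$$
This number is real, since $|b|=|c|=1$.

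\subsection{The character}

We first express $\tau|_{\C[R]}$ in terms of the eigenvalues. Formulas of this kind are known for three-dimensional representations of $B_3$ from the work of Tuba and Wenzl~\cite{TW}.

\begin{lemma}\label{lem:kappa}
We have $\tau(R)=\kappa=tbc$ and $\tau(P)=t^2$. In particular, $0<|t|<1$ and $b+c\ne0$.
\end{lemma}

\begin{proof}
From~\eqref{eq:shift} and~\eqref{eq:def} we get
\begin{equation}\label{eq:pp}
P_2P_1=\bar\kappa R_1R_2P_1=\kappa R_1^{-1}R_2^{-1}P_1.
\end{equation}
Multiplying by $P_1$ on the left gives $\tau(P)=|\kappa|^2$, so $\kappa\ne0$.

Let $\xi\in V^{\otimes3}$ be a unit vector in the range of $P_1$. Since $\|X_2\xi\|^2=\tau(X^*X)$, the space $L=\{X_2\xi\mid X\in\C[R]\}$ has the basis $\xi$, $R_2\xi$, $P_2\xi$, and $R_2$ acts on it with trace $1+b+c$. By~\eqref{eq:pp},
$$
R_1\xi=\xi,\qquad R_1(R_2\xi)=\bar\kappa^{-1}P_2\xi,\qquad R_1(P_2\xi)=\kappa R_2^{-1}\xi,
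$$
and we also have
$$
bcR^{-1}=b+c-R+(1-b)(1-c)P.
$$
Thus $L$ is invariant under $R_1$, which acts on it with trace $1+\kappa(1-b)(1-c)/(bc)$. The generators of $B_3$ are conjugate, so the two traces agree. This gives $\kappa=tbc$.
\end{proof}

Choose $\mu\in\T$ with $\mu^2bc=-1$, and put
\begin{equation}\label{eq:param}
g=\mu R,\qquad q=\mu b,\qquad r=\mu^{-1}.
\end{equation}
Then $g$ has the eigenvalues $r^{-1}$, $q$, $-q^{-1}$, and $q-q^{-1}=\mu(b+c)\ne0$. The corresponding element $e$ equals $-t^{-1}P$. The equality $\kappa=tbc$ now says that $e_1g_2e_1=re_1$, and the remaining relations follow by taking adjoints and using~\eqref{eq:omega}. Hence the operators $g_i$ define representations of the algebras $C_n(r,q)$.

\begin{proposition}\label{prop:unique}
The character of $R$ is determined by its spectrum.
\end{proposition}

\begin{proof}
Consider $\tau$ as a trace on $\bigcup_nC_n(r,q)$. For $x,y\in C_n(r,q)$ and $\chi\in\{1,g_n,e_n\}$ we have $\tau(x\chi y)=\tau(yx)\tau(\chi)$ by~\eqref{eq:markov}. The numbers $\tau(\chi)$ are given by Lemma~\ref{lem:kappa}. Since the elements $x\chi y$ span $C_{n+1}(r,q)$, the claim follows by induction on~$n$.
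\end{proof}

\subsection{Symmetrizers}

Our next goal is the following restriction on the spectrum, which uses only positivity of $\tau$.

\begin{proposition}\label{prop:roots}
If $-1\notin\{b,c\}$, then $b$ and $c$ are roots of unity.
\end{proposition}

For the proof we need the traces of the symmetrizers. Put
$$
z=-b/c,\qquad w=-c,\qquad\Lambda(x)=(1-zx)(1-wx).
$$
Note that $b=zw$ and $z\ne\pm1$. Consider the $\C[R]$-valued polynomial
$$
R(x)=\Lambda(x)P^b+(x-z)(1-wx)P^c+(x-z)(x-w)P.
$$
Comparing eigenvalues, we find that $R(x)=(\mu c)^{-1}(1+cx)(x-1)g(x)$, with $g(x)$ as in~\eqref{eq:baxter}. Hence $R(x)$ satisfies~\eqref{eq:ybe} for all $x,y\in\C$. Moreover, $R(z)=\Lambda(z)P^b$.

The leading coefficient of $R(x)$ is $R$, while $R(0)=bR^{-1}$ and $R(1)=(1-z)(1-w)$. Together with Lemma~\ref{lem:kappa}, this determines the quadratic polynomial $\tau(R(x))$:
\begin{equation}\label{eq:trace}
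\tau(R(x))=C(1-zwx)(1-w^2x),\qquad C=\frac tc=\frac{1-z}{(1-zw)(1+w)}\ne0.
\end{equation}

Let $S_n\in\End(V^{\otimes n})$ be the orthogonal projection onto the joint $b$-eigenspace of $R_1,\dots,R_{n-1}$, with $S_1=1$, and put $s_n=\tau(S_n)$. The following recursion is the usual fusion procedure, see~\cite{HS,IMO}. We give the proof in order to keep track of the range of $n$ in which it is valid.

\begin{lemma}\label{lem:sym}
Let $n\ge1$, and assume that $\Lambda(z^k)\ne0$ for $1\le k<n$. Then
\begin{equation}\label{eq:sym}
S_nR_n(z^n)S_n=\Lambda(z^n)S_{n+1},
\end{equation}
and consequently
\begin{equation}\label{eq:rec}
(1-z^{n+1})(1-wz^n)\,s_{n+1}=C(1-wz^{n+1})(1-w^2z^n)\,s_n.
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$, identity~\eqref{eq:sym} reads $R(z)=\Lambda(z)P^b$. Let $n\ge2$ and $Y=S_nR_n(z^n)S_n$. The projection $S_{n-1}$ commutes with $R_n$, and $R_{n-1}(z)S_n=\Lambda(z)S_n$. By the induction hypothesis and~\eqref{eq:ybe},
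\begin{align*}
\Lambda(z^{n-1})\Lambda(z)Y&=S_{n-1}R_{n-1}(z^{n-1})R_n(z^n)R_{n-1}(z)S_n\\
&=R_n(z)S_{n-1}R_{n-1}(z^n)R_n(z^{n-1})S_n.
\end{align*}
So the range of $Y$ lies in the ranges of both $S_n$ and $P^b_n$. Hence $Y=S_{n+1}Y=\Lambda(z^n)S_{n+1}$. Taking traces and using~\eqref{eq:markov} and~\eqref{eq:trace}, we get~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
We have to show that $z$ and $w$ are roots of unity. Suppose first that $z$ has finite order $\ell$, while $w$ has infinite order. Then~\eqref{eq:rec} holds for $1\le n\le\ell-1$, and the coefficient of $s_n$ on the right is never zero. Starting from $s_1=1$, we get $s_{\ell-1}\ne0$. But for $n=\ell-1$ the left hand side vanishes, which is a contradiction.

Suppose now that $z$ has infinite order. We claim that
\begin{equation}\label{eq:claim}
w^2=z^{-m}\quad\text{for some integer }m\ge1.
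\end{equation}
If this fails, none of the factors in~\eqref{eq:rec} vanishes for any $n\ge1$. Then all $s_n$ are strictly positive, and
$$
F(z^n)=\frac{s_{n+1}}{s_n}>0,\qquad\text{where}\quad F(x)=C\,\frac{(1-zwx)(1-w^2x)}{(1-zx)(1-wx)}.
$$
The points $z^n$ are dense in $\T$. Hence $F$ is nonnegative on $\T$ away from its poles, and so it has no simple poles on $\T$. As $z\ne1$ and $w\ne1$, the numerator does not vanish at $x=w^{-1}$. The pole at this point must therefore be double, that is, $w=z$.

Write $z=e^{2i\theta}$ and $[n]=\sin n\theta/\sin\theta$. For $w=z$, formulas~\eqref{eq:trace} and~\eqref{eq:rec} give
$$
t^2=|C|^2=[2]^{-4},\qquad s_n=[2]^{-2n}[n+1]^2.
$$
For $n\ge2$ we obtain from~\eqref{eq:sym} and~\eqref{eq:omega} that
$$
P_nS_nP_n=\frac{s_n}{s_{n-1}}\,S_{n-1}P_n.
$$
Thus $S_nP_n$ has the same rank as the projection $S_{n-1}P_n$, whose normalized trace is $t^2s_{n-1}$. The range of $S_nP_n$ is contained in that of $S_n$ and is orthogonal to that of $S_{n+1}$. It follows that $s_n\ge s_{n+1}+t^2s_{n-1}$, or equivalently,
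$$
[2]^2[n+1]^2\ge[n+2]^2+[n]^2.
$$
Since $[2][n+1]=[n]+[n+2]$, this means that
$$
0\le2\sin n\theta\,\sin(n+2)\theta=\operatorname{Re}z-\operatorname{Re}z^{n+1}\qquad(n\ge2).
$$
This is false when $z^{n+1}$ is close to $1$, so~\eqref{eq:claim} is proved.

Interchanging $b$ and $c$ replaces $(z,w)$ by $(z^{-1},-zw)$. We therefore also have $z^2w^2=z^{m'}$ for some $m'\ge1$. Then $m+m'=2$, so $w^2z=1$. Now~\eqref{eq:rec} with $n=1$ reads $(1-z^2)(1-b)s_2=0$. This is impossible, because $s_2=\tau(P^b)>0$.
\end{proof}

\subsection{Rationality}

We now use that the normalized trace of a projection in $\End(V\otimes V)$ is a rational number.

\begin{theorem}\label{thm:spectra}
If $-1\notin\{b,c\}$, then $c=\bar b$ and $b$ is a primitive root of unity of order $3$ or $5$. In the first case $\tau(P)=1/9$, and in the second $\tau(P)=1/5$.
\end{theorem}

\begin{proof}
Write
$$
b=\frac{u+i}{u-i},\qquad c=\frac{v+i}{v-i},
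$$
so that $u=\cot\beta$ for $b=e^{2i\beta}$, and similarly for $v$. The numbers $u$ and $v$ are real, nonzero and distinct, and
\begin{equation}\label{eq:t}
t=-\frac{1+uv}2.
\end{equation}
Put $\lambda_b=\tau(P^b)$, $\lambda_c=\tau(P^c)$ and $s=\lambda_b-\lambda_c$. Then $s$ and $t^2=1-\lambda_b-\lambda_c$ are rational. By Lemma~\ref{lem:kappa} we have $tbc-1=\lambda_b(b-1)+\lambda_c(c-1)$. Multiplying by $(u-i)(v-i)$ and taking imaginary parts, we get
\begin{equation}\label{eq:im}
(1+t)(u+v)=2(\lambda_bv+\lambda_cu).
\end{equation}
This can be rewritten as
$$
u(s+t+t^2)=v(s-t-t^2).
$$
Since $t+t^2\ne0$ and $uv\ne0$, neither bracket vanishes, and hence $u/v\in\Q(t)$. By~\eqref{eq:t} we also have $uv\in\Q(t)$, so $u^2\in\Q(t)$. Therefore $b$ and $c$ belong to the field $\Q(t,iu)$, which has degree at most $4$ over $\Q$.

By Proposition~\ref{prop:roots}, the numbers $b$ and $c$ generate a finite cyclic group. The corresponding cyclotomic field has degree at most $4$, so the order of this group divides $8$, $10$ or $12$. Only finitely many pairs $(u,v)$ remain, and we go through them in Appendix~\ref{app}. By Lemma~\ref{lem:cot}, up to interchanging $u$ and $v$ and changing both signs, the condition $t^2\in\Q\cap(0,1)$ leaves the following possibilities:
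\begin{enumerate}
\item[(a)] $v=-u$ and $u=\cot(\pi/3)$, with $t^2=1/9$;
\item[(b)] $v=-u$ and $u\in\{\cot(\pi/5),\cot(2\pi/5)\}$, with $t^2=1/5$;
\item[(c)] $u=1$ and $v=-1\pm\sqrt2$;
\item[(d)] $u=1/\sqrt3$ and $v=-\sqrt3\pm2$.
\end{enumerate}
Eliminating $\lambda_b$ from~\eqref{eq:im} and using~\eqref{eq:t}, we obtain
$$
2\lambda_c=(1+t)\,\frac{uv^2+2v-u}{v-u}.
$$
In cases (c) and (d) we have $uv^2+2v-u=0$, so one of the two numbers $b$, $c$ is not an eigenvalue. Thus only (a) and (b) can occur.
\end{proof}

\bigskip

\section{Classification up to equivalence}

We can now put the two previous sections together with the examples of Section~\ref{sec:examples}.

\begin{theorem}\label{thm:main}
Every normalized R-matrix of BMW type of dimension $d$ is equivalent to exactly one of the following, and all of these are of BMW type:
\begin{enumerate}
\item[{\rm(i)}] $D_{m,n}(c)$, where $m\ge n\ge1$, $m+n=d$ and $c\in\T\setminus\{\pm1\}$;
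\item[{\rm(ii)}] the $k$-fold amplification of $\Gamma(e^{2\pi i/3})$, where $d=3k$;
\item[{\rm(iii)}] the $k$-fold amplification of $\Gamma(e^{2\pi i/5})$ or of $\Gamma(e^{4\pi i/5})$, where $d=5k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be a normalized R-matrix of BMW type of dimension $d$. By Theorem~\ref{thm:nonmarkov} we may assume that $R$ has the Markov property.

If its spectrum is $\{1,-1,c\}$, then $t=-1/2$. By Lemma~\ref{lem:kappa} the rank of $P$ is $d^2/4$, so $d=2m$ is even. The R-matrix $D_{m,m}(c)$ has the Markov property and the same spectrum and dimension as $R$. By Proposition~\ref{prop:unique} it is equivalent to $R$.

Otherwise, by Theorem~\ref{thm:spectra}, the spectrum is $\{1,\zeta,\bar\zeta\}$, where $\zeta$ has order $p\in\{3,5\}$ and can be taken in the upper half-plane. The rank of $P$ is $d^2/9$ or $d^2/5$, respectively, so $d=pk$ for an integer $k$. The $k$-fold amplification of $\Gamma(\zeta)$ has the same spectrum and dimension as $R$. As $-1$ is not in its spectrum, it has the Markov property by Theorem~\ref{thm:nonmarkov}. So it is equivalent to $R$, again by Proposition~\ref{prop:unique}.

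Finally, the R-matrices in the list are distinguished by their spectra, except for the $D_{m,n}(c)$ with the same $c$. For these, the multiplicity $m^2+n^2$ of the eigenvalue $c$, together with $d=m+n$, determines $m$ and $n$.
\end{proof}

In terms of the usual parameters the existence part of the theorem takes the following form.

\begin{corollary}\label{cor:param}
Let $q,r\in\T$ be such that $q^2\ne1$ and the numbers $q$, $-q^{-1}$, $r^{-1}$ are distinct. A unitary R-matrix of dimension $d$ that has these three eigenvalues and defines representations of the algebras $C_n(r,q)$ exists if and only if one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $r\in\{q,-q^{-1}\}$ and $d\ge2$;
\item[{\rm(ii)}] $r^2=-1$, the number $qr$ has order $p\in\{3,5\}$, and $p$ divides $d$.
\end{enumerate}
There are $\lfloor d/2\rfloor$ equivalence classes of such R-matrices in case {\rm(i)}, and one in case~{\rm(ii)}.
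\end{corollary}

\begin{proof}
If $g$ is such an R-matrix, then $rg$ is a normalized R-matrix of BMW type with $b=qr$ and $c=-r/q$. Conversely, every R-matrix in Theorem~\ref{thm:main} satisfies $\kappa=tbc$. This follows from Lemma~\ref{lem:kappa} in cases (ii) and (iii), and from the equality $\kappa=c/2$ in case (i). If its spectrum is $\{1,qr,-r/q\}$, the computation following~\eqref{eq:param}, with $\mu=r^{-1}$, shows that its multiple by $r^{-1}$ defines representations of $C_n(r,q)$. It remains to note that $-1\in\{b,c\}$ means $r\in\{q,-q^{-1}\}$, and that $bc=1$ means $r^2=-1$.
\end{proof}

\begin{remark}
The theorem shows that an R-matrix of BMW type is determined up to equivalence by its eigenvalues and their multiplicities. For normalized ones this is immediate from the last paragraph of the proof. In general, a spectrum in the list can be rescaled to another one in the list only by $\pm1$, or by a cube root of unity in case (ii). The latter is detected by the multiplicities $k^2,4k^2,4k^2$, and $-D_{m,n}(c)$ is equivalent to $D_{m,n}(-c)$ by the character formula in the proof of Theorem~\ref{thm:nonmarkov}.
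\end{remark}

We finish by writing down the exceptional solutions. By~\eqref{eq:gauss},
\begin{align*}
\Gamma(\zeta)&=-\frac13\sum_{j,k\in\F_3}\zeta^{-j^2-k^2}\,\mathsf X^j\mathsf Z^k\otimes\mathsf Z^j\mathsf X^k&&(\zeta=e^{2\pi i/3}),\\
\Gamma(\zeta)&=\pm\frac1{\sqrt5}\sum_{k\in\F_5}\zeta^{-k^2}\,\mathsf X^k\otimes\mathsf Z^k&&(\zeta=e^{2\pi i/5},\ e^{4\pi i/5}),
\end{align*}
where the sign is $+$ for $e^{2\pi i/5}$ and $-$ for $e^{4\pi i/5}$. Here $\mathsf X$ and $\mathsf Z$ act on $\ell^2(\F_p)$ by $\mathsf X\delta_y=\delta_{y+1}$ and $\mathsf Z\delta_y=\zeta^{2y}\delta_y$.

\bigskip

\appendix
\section{Products of cotangents}\label{app}

Here we carry out the finite check used in the proof of Theorem~\ref{thm:spectra}.

\begin{lemma}\label{lem:cot}
Let $N\in\{8,10,12\}$, and let $u$ and $v$ be distinct nonzero numbers of the form $\cot(k\pi/N)$, $0<k<N$. If $(1+uv)^2/4\in\Q\cap(0,1)$, then, up to interchanging $u$ and $v$ and changing both signs, $(u,v)$ is one of the pairs {\rm(a)--(d)} in the proof of Theorem~\ref{thm:spectra}.
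\end{lemma}

\begin{proof}
In each case $uv$ lies in a real quadratic field, as the lists below show. The assumption then implies that either $uv$ is rational and different from $-3$, $-1$ and $1$, or it is irrational with rational part $-1$.

For $N=8$ the possible values of $|u|$ and $|v|$ are $1$ and $\sqrt2\pm1$, so
$$
|uv|\in\{1,\ \sqrt2\pm1,\ 3\pm2\sqrt2\}.
$$
This leaves $uv=-1\pm\sqrt2$, which is case (c).

For $N=10$ put $a_k=\cot(k\pi/10)$, $k=1,\dots,4$. Then
\begin{gather*}
a_1^2=5+2\sqrt5,\qquad a_3^2=5-2\sqrt5,\qquad a_2^2=1+\tfrac2{\sqrt5},\qquad a_4^2=1-\tfrac2{\sqrt5},\\
a_1a_2=\sqrt5+2,\qquad a_3a_4=\sqrt5-2,\qquad a_1a_3=\sqrt5,\qquad a_2a_4=\tfrac1{\sqrt5},
\end{gather*}
and $a_1a_4=a_2a_3=1$. This leaves $uv=-a_2^2$ and $uv=-a_4^2$, which is case (b).

For $N=12$ the possible values of $|u|$ and $|v|$ are $1$, $\sqrt3$, $1/\sqrt3$ and $2\pm\sqrt3$, so
$$
|uv|\in\Big\{1,\ 3,\ \tfrac13,\ \sqrt3,\ \tfrac1{\sqrt3},\ 2\pm\sqrt3,\ 7\pm4\sqrt3,\ 2\sqrt3\pm3,\ \tfrac2{\sqrt3}\pm1\Big\}.
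$$
The values $uv=3$ and $uv=1/3$ would require $u=v$. This leaves $uv=-1/3$, which is case (a), and $uv=-1\pm2/\sqrt3$, which is case (d).
\end{proof}

\bigskip

\end{document}
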